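\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\ }

\begin{document}

\title{\bf Slow motion, splitting and annihilation of layers for a fractional reaction-diffusion equation in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
{\small We study the Peierls--Nabarro evolution with the operator $(-\Delta)^s$, an exterior stress, and layers of width $\e$. For every $s\in(0,1)$ we prove that it converges, for all time, to a system of signed particles which annihilate when they collide. The wells of the potential may be degenerate, the initial data need not be prepared, and the initial jumps may have any integer height. For nondegenerate wells we locate the layers up to an error $\e^{\min\{1,2s\}}$, also after simple collisions. This rate is optimal, and it can fail after a triple collision.}

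\medskip
\noindent{\small{\bf AMS Classification:} 35R11, 35K57, 35B25, 35B40, 70F99.}\\
{\small{\bf Keywords:} Peierls--Nabarro model, fractional Allen--Cahn equation, degenerate potential, annihilation, rate of convergence.}

\section{Introduction}

Fix $s\in(0,1)$ and let $L=-(-\Delta)^s$, that is,
$$Lg(x)=C_s\,{\rm p.v.}\int_\R\frac{g(y)-g(x)}{|x-y|^{1+2s}}\,dy,$$
normalized to have symbol $-|\xi|^{2s}$. With $H=1_{[0,\infty)}$, we have $LH=-f$ away from the origin, where
$$f(x)=\frac{C_s}{2s}\,\frac{x}{|x|^{1+2s}}\qquad\Big(f(x)=\frac1{\pi x}\ \mbox{ if } s=\tfrac12\Big).$$
For a periodic potential $W$, a dislocation at rest is described by the layer solution
\begin{equation}\label{layer}
L\phi=W'(\phi),\qquad \phi'>0,\qquad \phi(-\infty)=0,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=1 .
\end{equation}
We are interested in the limit $\e\to0$ of the evolution problem
\begin{equation}\label{pde}
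\e v^\e_t=Lv^\e-\e^{-2s}W'(v^\e)+\sigma(t,x)\quad\mbox{on }(0,\infty)\times\R,\qquad v^\e(0,\cdot)=v_0^\e .
\end{equation}

By a \emph{step function} we mean
$$u_0=m+\sum_{i=1}^Nb_iH(\cdot-x_i^0),\qquad m\in\Z,\quad b_i=\pm1,\quad x_1^0\le\dots\le x_N^0,$$
where particles at the same point have the same sign. Thus $N$ is the total variation of $u_0$. The \emph{particle evolution} of $u_0$ is $u(t,x)=m+\sum_ib_iH(x-x_i(t))$, where $x_i(0)=x_i^0$, the $x_i(t)$ are strictly ordered for $t>0$, and
\begin{equation}\label{ode}
\dot x_i=\gamma b_i\Big(-\sigma(t,x_i)+\sum_{j\ne i}b_jf(x_i-x_j)\Big),\qquad \gamma=\Big(\int_\R(\phi')^2\Big)^{-1}.
\end{equation}
In particular, a multiple jump splits at once. At the first collision time $T_1$, particles of opposite signs cancel in the sum defining $u$, and we restart from the step function $u(T_1,\cdot)$. We write $0=T_0<T_1<\dots$ for the successive starting times.

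\subsection{Statement of the main results}

Our assumptions are the following.

\medskip\noindent{\bf (A) i) The potential.} $W\in C^{1,1}(\R)$ is $1$-periodic, $W=0$ on $\Z$, $W>0$ on $\R\setminus\Z$, and $W$ is convex on $[-\eta_0,\eta_0]$ for some $\eta_0\in(0,\frac14]$. We denote by $\ell_+$ the smallest positive zero of $W'$ and by $-\ell_-$ the largest negative one, so that $\eta_0<\ell_\pm<1$.

\smallskip\noindent{\bf ii) The stress.} $\sigma$ is bounded, continuous, and Lipschitz in $x$ uniformly in $t$.

\smallskip\noindent{\bf iii) The initial condition.} The $v_0^\e$ are continuous and uniformly bounded. There are a step function $u_0$ and a finite set $F$, containing its jump points, such that for $x\notin F$
$$u_0(x)-\ell_-<\liminf_{x'\to x,\ \e\to0}v_0^\e(x')\le\limsup_{x'\to x,\ \e\to0}v_0^\e(x')<u_0(x)+\ell_+ .$$

Condition i) allows wells of any order of flatness. Condition iii) holds whenever bounded data converge to $u_0$ locally uniformly outside a finite set. If $W'$ has only one zero in $(0,1)$, it also holds for every fixed bounded continuous datum which meets $\ell_++\Z$ at finitely many points.

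\begin{theo}\label{th1}{\bf (Convergence to the particle system)}\\
Let $s\in(0,1)$ and assume (A). The particle evolution $u$ of $u_0$ is uniquely defined for all $t\ge0$ and has finitely many collision times. For all $t>0$ and $x\in\R$,
\begin{equation}\label{conv}
u_*(t,x)\le\liminf_{(t',x')\to(t,x),\ \e\to0}v^\e(t',x')\le\limsup_{(t',x')\to(t,x),\ \e\to0}v^\e(t',x')\le u^*(t,x),
\end{equation}
where $u_*,u^*$ are the semicontinuous envelopes of $u$. This also holds at $(0,x)$ if $v_0^\e$ and $u_0$ satisfy the corresponding inequalities at $x$.
\end{theo}

For the rate of convergence we need more regularity.

\medskip\noindent{\bf (B)} $W\in C^{2,1}(\R)$ and $\alpha:=W''(0)>0$. The stress is Lipschitz in $(t,x)$, and $\sigma_x(t,\cdot)$ is H\"older continuous, uniformly in $t$, with some exponent larger than $\max\{0,2s-1\}$.

\medskip
Throughout the paper, $\mu=\e^{2s}$ and $\nu=\min\{1,2s\}$. For a step function $u$ with particles $(x_i,b_i)$, let
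$$\Gamma_h[u](x)=m+\sum_{i}\Big\{\phi\Big(\frac{b_i(x-x_i)+h}{\e}\Big)-\frac{1-b_i}2\Big\}.$$
This superposition of layers is increasing in $h$. A collision time is \emph{simple} if exactly two particles meet at that time.

\begin{theo}\label{th2}{\bf (Optimal rate)}\\
Assume (A) i), ii) and (B). There is $q_0>0$, depending only on $W$ and $s$, with the following property. Let the $x_i^0$ be distinct, and let the continuous data satisfy, for some $C_0$,
\begin{equation}\label{data}
\Gamma_{-C_0\e^\nu}[u_0]-q_0\le v_0^\e\le\Gamma_{C_0\e^\nu}[u_0]+q_0 .
\end{equation}
Suppose that the collision times in $(0,T]$ are simple, and let $\tau>0$. Then there is $C$ such that, for small $\e$,
\begin{equation}\label{rate}
\Gamma_{-C\e^\nu}[u(t)]-C\mu\le v^\e(t,\cdot)\le\Gamma_{C\e^\nu}[u(t)]+C\mu
\end{equation}
for all $t\in[0,T]$ with $\min_{k\ge0}|t-T_k|\ge\tau$.
\end{theo}

When all $b_i=1$ there are no collisions and $T$ is arbitrary. For $s=\frac12$, which is the setting of \cite{GM}, the layers then lie within $O(\e)$ of the particles.

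For $s\ge\frac12$ the error $\e^\nu$ is the width of a layer, so the level sets of $v^\e$ cannot be located more precisely. The next result shows that the rate is also optimal for $s<\frac12$. It further shows that multiple collisions must be excluded from Theorem \ref{th2}, and that $L^p$ convergence of the data is not enough in Theorem \ref{th1}.

\begin{pro}\label{sharp}{\bf (Sharpness)}\\
Let $W$ satisfy (A) i).

{\rm a)} There are a smooth stress, data $v_0^\e=\phi(x/\e)+o(1)$ and $c>0$ such that the particle stays at $0$, while $v^\e(t,x)\ge\phi((x+c\,\e^{2s}t)/\e)-o(1)$ uniformly.

{\rm b)} Assume (B), $s=\frac12$ and $\sigma=0$. Let $u_0$ have particles at $-1,0,1$ with signs $+,-,+$ and $m=0$, so that $u(t,\cdot)=H$ for $t>T_1$. There are data satisfying \eqref{data} and $c>0$ such that, for each $t>T_1$ and small $\e$, $v^\e(t,x)\ge\phi((x+c\,\e^{1/6})/\e)-q_0$.

{\rm c)} Let $\sigma=0$. There are continuous data $0\le v_0^\e\le1$ which tend to $0$ in every $L^p(\R)$, $p<\infty$, and locally uniformly outside a compact null set, such that $v^\e(\tau,\cdot)\to1$ in $L^1(\frac14,\frac34)$ for some $\tau>0$.
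\end{pro}

We prove no rate for degenerate wells or after a collision time which is not simple, and we do not claim that the exponent $1/6$ is sharp.

\subsection{Brief review of the literature}

Gonz\'alez and Monneau \cite{GM} proved \eqref{conv} for $s=\frac12$, $W''(0)>0$, and data made of separated layers of one orientation. The cases $s>\frac12$ and $s<\frac12$ were treated in \cite{DPV} and \cite{DFV}. Patrizi and Valdinoci considered arbitrary orientations up to the first collision \cite{PV1}, and two or three layers beyond it \cite{PV2}.

The closest earlier result is due to van Meurs and Patrizi \cite{MP}. They prove convergence through all collisions for $s=\frac12$, $\sigma=0$, $W''(0)>0$, and data uniformly $o(1)$-close to a superposition of separated layers. They point to other values of $s$ as a further problem; see also \cite{M}. Theorem \ref{th1} settles that problem and removes the other three restrictions. The convergence theorems just quoted give no rate. Particle systems with annihilation are studied in \cite{MPP,M}, but we shall not need their analysis of collisions. For stationary layers see \cite{CS}, and \cite{DDPV} for degenerate wells. Fronts in higher dimension are considered in \cite{IS,HP}.

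Several of our tools are known in other settings. The use of relaxed limits and of travelling waves of a perturbed nonlinearity follows Barles and Souganidis \cite{BS}, and \cite{IS} for nonlocal operators. The separate treatment of an initial layer goes back to Chen \cite{C}. Our velocity inequality is of the kind used for particle systems in \cite{FIM,MPP}. Travelling waves for bistable nonlinearities are constructed in \cite{GZ}; we obtain ours from periodic waves like those of \cite{MoP}. The proof of Theorem \ref{th2} combines the corrector ansatz of \cite{GM} with the exponential correction of Fife and McLeod \cite{FM}. Versions of Theorem \ref{corr} appear in \cite{GM,DPV,DFV}.

\subsection{Organization of the paper}

Section 2 fixes the notion of solution. Section 3 collects what we need about layers, travelling waves and the ODE system. Theorems \ref{th1} and \ref{th2} are proved in Sections 4 and 5, and Proposition \ref{sharp} in Section 6. Section 7 is independent of Sections 4--6 and proves the results on profiles stated in Section 3.

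\section{Solutions and comparison}

Let $K=1+{\rm Lip}(W')$ and $P_t=e^{tL}$. The kernel $p_t(x)=t^{-1/2s}p_1(t^{-1/2s}x)$ is a symmetric stable density. It is smooth, positive and decreasing in $|x|$, and (see \cite{Z})
\begin{equation}\label{stable}
p_1(x)=C_s|x|^{-1-2s}+O(|x|^{-1-4s})\quad\mbox{as }|x|\to\infty .
\end{equation}
Duhamel's formula gives a unique bounded continuous solution of \eqref{pde}. By the usual smoothing estimates it is classical for $t>0$, so it is also the viscosity solution. We write the equation as $\E[v]=\sigma$, where
$$\E[v]=\e v_t-Lv+\mu^{-1}W'(v).$$
Since $v\mapsto Kv-W'(v)$ is increasing, bounded sub- and supersolutions satisfy the comparison principle. Comparing with constants in $\Z\pm\eta_0$, we get $|v^\e|\le M$ for some integer $M$ and all small $\e$. We also take $M\ge|u_0|$.

If $\E[v]=\sigma$ and $\E[\tilde v]\ge\tilde\sigma$, comparison gives
\begin{equation}\label{lin}
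(v-\tilde v)_+(t_0+\e\mu t)\le e^{Kt}\Big(P_{\mu t}\big[(v-\tilde v)_+(t_0)\big]+\mu t\|\sigma-\tilde\sigma\|_\infty\Big).
\end{equation}
Indeed, $\tilde v$ plus the right-hand side is a supersolution.

The function $v(t_0+r^{1+2s}t,y+rx)$ solves the equation with $\e/r$ in place of $\e$ and with a stress bounded by $r^{2s}\|\sigma\|_\infty$. The assumptions and $\gamma$ are invariant under the reflections $x\mapsto-x$ and $v\mapsto-v$. It therefore suffices to prove upper bounds and to treat increasing jumps.

\begin{lem}\label{contact}{\bf (Contact inequality)}\\
Let $\E[v]=\sigma$, and let $B$ be bounded, $C^1$ in $t$ and $C^{1,s}$ in $x$. Let $t>0$ and let $x$ be interior to an interval $J$. Suppose that $v=B$ at $(t,x)$, that $v\le B$ on $\{t\}\times J$, and that $v\le B$ at $x$ for slightly earlier times. Then
$$\E[B](t,x)\le\sigma(t,x)+C_s\int_{\R\setminus J}\frac{(v-B)(t,y)}{|x-y|^{1+2s}}\,dy .$$
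\end{lem}

\begin{proof}
At $(t,x)$ we have $v_t\ge B_t$, and $L(v-B)$ is at most the last term.
\end{proof}

\section{Preliminary results}

\subsection{Formal picture}

A layer at $x_i$ feels the stress $\Sigma=\sigma-\sum_{j\ne i}b_jf(x_i-x_j)$. It should therefore resemble a travelling wave driven by the constant force $\mu\Sigma$, and such a wave has speed close to $\gamma\Sigma$. The expansion of this wave to first order in $\mu$ involves $1/W''(0)$ and breaks down for degenerate wells. For Theorem \ref{th1} we use the exact wave, and only near one point at a time. Annihilation will follow from the same argument, because a spike of zero width exerts an infinite restoring stress on itself.

\subsection{The layer solution, travelling waves and the corrector}

The next two theorems are proved in Section 7. We write $\langle z\rangle=1+|z|$.

\begin{theo}\label{wave}{\bf (Layer solution and travelling waves)}\\
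Under (A) i), problem \eqref{layer} has a unique solution $\phi\in C^{1,s}(\R)$. For small $|\lambda|$ there are $c_\lambda\in\R$ and a bounded nondecreasing $\Phi_\lambda\in C^{1,s}(\R)$ with
$$c_\lambda\Phi_\lambda'=L\Phi_\lambda-W'(\Phi_\lambda)+\lambda .$$
As $\lambda\to0$, we have $\Phi_\lambda\to\phi$ uniformly on $\R$ and $c_\lambda=(\gamma+o(1))\lambda$.
\end{theo}

\begin{theo}\label{corr}{\bf (Tails and corrector)}\\
Under (A) i) and (B), we have $|\phi-H|\le C\langle z\rangle^{-2s}$ and
\begin{equation}\label{tail}
|\phi(z)-H(z)+f(z)/\alpha|\le C|z|^{-2s-\nu}\quad\mbox{for }|z|\ge1 .
\end{equation}
Moreover, there is $\psi\in C^{1,s}(\R)$ with $|\psi|+|\psi'|\le C\langle z\rangle^{-2s}$ and
\begin{equation}\label{psi}
\gamma\phi'-L\psi+W''(\phi)\psi=1-W''(\phi)/\alpha .
\end{equation}
\end{theo}

For $\lambda>0$ put
$$a(\lambda)=\max\{a\in[0,\eta_0]:\ W'(a)\le\lambda\}.$$
This function is positive and nondecreasing, and it tends to $0$ with $\lambda$. Given $\ell<\ell_+$, we have $W'\ge\lambda$ on $[a(\lambda),\ell]$ for small $\lambda$.

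\begin{lem}\label{profile}{\bf (A moving barrier)}\\
Let $\Sigma\in\R$, $c>\gamma\Sigma$ and $\Lambda,\delta>0$. For every small $\rho>0$ there is $\eta\in(0,\eta_0/3)$ such that, for small $\e$, there is $Q\in C^{1,s}(\R)$ with:

{\rm i)} $\E[Q(x+ct)]\ge\Sigma-\delta$ and $Q>a(\Lambda\mu)$ everywhere;

{\rm ii)} $H+\eta<Q<H+3\eta$ for $|x|\ge\rho$, and $Q<\eta$ on $[-\rho/2,-\rho/4]$.
\end{lem}

\begin{proof}
Let $\Phi(x)=\Phi_{\mu\Sigma}(x/\e)$ and $c^\e=c_{\mu\Sigma}/\mu\to\gamma\Sigma$. Then
$$\e c^\e\Phi'-L\Phi+\mu^{-1}W'(\Phi)=\Sigma,$$
and $\Phi\to H$ uniformly away from $0$. Take $\rho$ with $\Sigma+f(2\rho)>\Lambda$. Test the equation with a smooth probability density $\chi$ supported in $(-2\rho,-\rho)$. This gives
$$\mu^{-1}\int W'(\Phi)\chi\to\Sigma-\int f\chi>\Lambda .$$
For small $\e$, $W'(\Phi)$ is nondecreasing on $(-\infty,-\rho]$. Hence $W'(\Phi(-\rho))>\Lambda\mu$, and $\Phi>a(\Lambda\mu)$ on $[-\rho,\infty)$.

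Let $0\le g\le1$ be smooth, with $g=0$ for $|x|\le\rho/2$ and $g=1$ for $|x|\ge\rho$. Set $Q=\Phi+2\eta g$. Then ii) holds for small $\e$, and so does $Q>a(\Lambda\mu)$. Where $g\ne0$, the values $\Phi$ and $Q$ lie within $\eta_0$ of the same integer, so $W'(Q)\ge W'(\Phi)$. Since $c\ge c^\e$ and $\Phi'\ge0$,
$$\E[Q(x+ct)]\ge\Sigma-2\eta\big(\e|c|\|g'\|_\infty+\|Lg\|_\infty\big).$$
It remains to take $\eta$ small.
\end{proof}

\subsection{The ODE system}

\begin{lem}\label{odelem}{\bf (Splitting and stability)}\\
Let $x^0$ be the positions of a step function. System \eqref{ode} has a unique maximal solution $x$ on an interval $[t_0,t_0')$ which is continuous, equals $x^0$ at $t_0$, and is strictly ordered for $t>t_0$. If $t_0'<\infty$, the distance between particles of opposite signs is not bounded away from zero.

Let $t_0<T<t_0'$ and $t_\delta\downarrow t_0$. Let $\xi^\delta$ solve \eqref{ode} with stress $\sigma+\delta$, starting from strictly ordered positions $\xi^\delta(t_\delta)\to x^0$. For small $\delta$, $\xi^\delta$ exists and is strictly ordered on $[t_\delta,T]$, and $\sup_{[t_\delta,T]}|\xi^\delta-x|\to0$.
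\end{lem}

\begin{proof}
Consider a strictly ordered solution $\xi$ for $t>t_1$, as long as opposite signs remain at distance at least $d>0$. Fix a maximal block of consecutive particles of one sign, and let $g$ be its smallest gap. Forces from outside the block are bounded. By convexity of $f$ on $(0,\infty)$, the $l$-th particle of the block beyond either end of this gap contributes at least $-\gamma(f(lg)-f((l+1)g))$ to $\dot g$. The two particles bounding the gap contribute $2\gamma f(g)$. The sums telescope, so $\dot g\ge2\gamma f(Ng)-C$ almost everywhere. Therefore
$$g(t)\ge c\min\{1,(t-t_1)^{\frac1{1+2s}}\},\qquad |\dot\xi_i|\le C\big(1+(t-t_1)^{-\frac{2s}{1+2s}}\big),$$
with constants independent of the initial gaps inside the blocks. The last bound is integrable. Solutions from strictly ordered data near $x^0$ thus exist for a common time, and the Arzel\`a--Ascoli theorem gives a solution from $x^0$. The same bounds give the continuation criterion.

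Now subtract the equations for $\xi^\delta$ and $x$, and take the scalar product with $\xi^\delta-x$. Each pair of equal signs contributes a nonpositive term, since $f$ decreases on $(0,\infty)$. All other forces are Lipschitz. Hence $\frac d{dt}|\xi^\delta-x|\le C(|\xi^\delta-x|+\delta)$, which gives uniqueness and stability.
\end{proof}

\section{The convergence result: proof of Theorem \ref{th1}}

Let $\overline v$ be the upper limit in \eqref{conv}, and define on $[0,\infty)\times\R$
$$w=\min\{k\in\Z:\ \overline v<k+\ell_+\}.$$
The function $w$ is integer valued and upper semicontinuous, and $|w|\le M$. We write $I_r(y)=[y-r,y+r]$.

\subsection{Persistence of the phases}

In the next two lemmas, $v$ is any solution of the equation with $|\sigma|\le1$ and $v\le2M$. The constants and the smallness of $\e$ do not depend on $v$ or $\sigma$.

\begin{lem}\label{plateau}{\bf (Relaxation inside a phase)}\\
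There is $A$, depending only on $M$ and $s$, such that the following holds for $0<\ell<\ell_+$, $\theta>0$ and small $\e$. If $v\le\ell$ on $[0,\theta]\times I_{1/2}(0)$, then $v(t,0)\le a(A\mu)$ for $t\in[\theta/2,\theta]$.

If also $v(0,\cdot)<\eta$ on $I_{1/2}(0)$ for a fixed $\eta\in(0,\ell_+-\ell)$, then $v(t,0)\le\eta$ on $[0,\theta]$ for small $\e$.
\end{lem}

\begin{proof}
Take smooth $g_1(t),g_2(x)$ with values in $[0,1]$, such that $g_1(0)=0$, $g_1=1$ for $t\ge\theta/2$, $g_2(0)=1$, and $g_2=0$ for $|x|\ge\frac14$. Let $B=a(A\mu)+\ell(1-g_1g_2)$. For small $\e$ we have $W'(B)\ge A\mu$. A first contact of $v$ with $B$ in $[0,\theta]\times I_{1/2}(0)$ must have $t>0$ and $|x|<\frac14$. Lemma \ref{contact} would then give
$$A-\|Lg_2\|_\infty-\e\|g_1'\|_\infty\le1+4Mf(1/4),$$
which is false for a suitable $A$. For the second claim use $B=\eta+\ell(1-g_2)$.
\end{proof}

\begin{lem}\label{well}{\bf (A relaxed phase is not invaded at once)}\\
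Given $\Lambda>0$, there is $\theta_0>0$ such that, for small $\e$, the bound $v(0,\cdot)\le a(\Lambda\mu)$ on $I_1(0)$ implies $v\le\eta_0$ on $[0,\theta_0]\times I_{1/2}(0)$.
\end{lem}

\begin{proof}
Put $n=2M$, $D=1/(8n+8)$, and $y_j=\frac12+4jD$ for $1\le j\le n$. Let $\Sigma=3+2nf(D)$, $c=\gamma\Sigma+1$ and $\theta_0=D/c$. Take $Q,\eta$ from Lemma \ref{profile} with $\delta=1$ and $\rho\le D$, and set
$$\hat Q=\min\{Q,\eta\}\ \mbox{ on }(-\infty,-\rho/4],\qquad \hat Q=\min\{Q,1+\eta\}\ \mbox{ on }[-\rho/2,\infty).$$
The two definitions agree on the overlap, and $\hat Q=H+\eta$ for $|x|\ge\rho$. For $t\le\theta_0$ consider the staircase
$$B(t,x)=\eta+\sum_{j=1}^n\big(\hat Q(|x|-y_j+ct)-\eta\big).$$
It equals $\eta$ for $|x|\le\frac12$ and $n+\eta$ for $|x|\ge1$, and $B>v$ at $t=0$. Suppose there is a first contact $(t,x)$, say with $x\ge0$.

\step{Case 1:} for some $j$, $z=x-y_j+ct$ satisfies $|z|<\rho$ and $\hat Q(z)=Q(z)$. Then $j-1+Q(\cdot-y_j+ct)$ touches $v$ from above on $I_D(x)$. Lemma \ref{contact} gives $\Sigma-1\le1+2nf(D)$, which is false.

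\step{Case 2:} otherwise, each argument $x-y_j+ct$ is at most $-\rho/2$ with $\hat Q=\eta$ there, or is a point where $\hat Q=1+\eta$. So $B(t,x)\in\Z+\eta$, and this constant touches $v$ from above on $I_{\rho/4}(x)$. Lemma \ref{contact} gives $\mu^{-1}W'(\eta)\le1+2nf(\rho/4)$, which is false for small $\e$.

Hence $v<B$ up to time $\theta_0$.
\end{proof}

We now remove the preparation of the data, by iterating these lemmas from the scale $\e$ up to the scale $1$.

\begin{pro}\label{persist}{\bf (Persistence)}\\
There are $\theta,r_1>0$ with the following property. Let $r\le r_1$, $k\in\Z$, $k\ge-M$ and $\ell<\ell_+$. If $v^\e(t_0,\cdot)\le k+\ell$ on $I_r(y)$ for small $\e$, then
$$\limsup_{\e\to0}\ \sup\big\{v^\e(t,x):\ t_0\le t\le t_0+2\theta r^{1+2s},\ x\in I_{r/2}(y)\big\}<k+\ell_+ .$$
\end{pro}

\begin{proof}
Subtracting $k$, we may assume $k=0$, $v^\e\le2M$ and $\ell\ge\eta_0$. Choose $r_1$ with $r_1^{2s}\|\sigma\|_\infty\le1$. Take $\theta_0$ from Lemma \ref{well} with $\Lambda=4A$. Fix $\e_0$ such that this lemma, and Lemma \ref{plateau} with parameters $\eta_0,\theta_0$, apply for $\e\le\e_0$. Let $\eta_1=a(4A(\e_0/2)^{2s})$.

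\step{Step 1: the initial layer.} The solution of $q'=-W'(q)$, $q(0)=\ell$, decreases to $0$. Choose $T$ with $q(T)<\eta_1$, and apply \eqref{lin} with $\tilde v=q((t-t_0)/\e\mu)$. On $I_{3r/4}(y)$ we get $v^\e\le\ell+o(1)$ up to time $t_0+\e\mu T$, and $v^\e\le\eta_1$ at that time.

\step{Step 2: doubling the scale.} Let $\rho_j=2^{-j}r/8$, and choose $J$ with $\e_0/2<\e/\rho_J\le\e_0$. Suppose that $0\le j\le J$ and that, at some time,
\begin{equation}\label{scale}
v^\e\le a\big(4A(\e/\rho_j)^{2s}\big)\quad\mbox{on an interval }I_R(y).
\end{equation}
Rescale by $\rho_j$ around each point of $I_{R-\rho_j}(y)$. By Lemma \ref{well}, $v^\e\le\eta_0$ on that interval for a time $\theta_0\rho_j^{1+2s}$. At the end of this time, Lemma \ref{plateau} gives there
$$v^\e\le a\big(A(\e/\rho_j)^{2s}\big)\le a\big(4A(\e/\rho_{j-1})^{2s}\big).$$
This is \eqref{scale} for $j-1$. Step 1 provides \eqref{scale} for $j=J$, so we may iterate down to $j=0$. The radius decreases by at most $\sum\rho_j\le r/4$, and the last step lasts $\theta_0(r/8)^{1+2s}$.
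\end{proof}

By upper semicontinuity and compactness, Proposition \ref{persist} gives, for $r\le r_1$,
\begin{equation}\label{P1}
w(t_0,\cdot)\le k\ \mbox{ on }I_r(y)\quad\Longrightarrow\quad w\le k\ \mbox{ on }[t_0,t_0+\theta r^{1+2s}]\times I_{r/4}(y).
\end{equation}
Together with (A) iii), it also gives
\begin{equation}\label{init}
w(0,x)\le u_0(x)\quad\mbox{for }x\notin F .
\end{equation}
Finally, suppose $w\le k$ on a compact subset of $(0,\infty)\times\R$. Covering it by finitely many cylinders and rescaling Lemma \ref{plateau}, we find $\Lambda$ such that
\begin{equation}\label{P0}
v^\e\le k+a(\Lambda\mu)\quad\mbox{on that set, for small }\e .
\end{equation}
In particular $\overline v\le w$ for $t>0$.

\subsection{The velocity inequality}

\begin{pro}\label{vel}{\bf (Velocity inequality)}\\
Let $t_0>0$ and $w(t_0,x_0)=k+1$. Suppose that, for some $c\in\R$ and $r>0$,
$$w(t,x)\le k+H\big(x-x_0+c(t-t_0)\big)\quad\mbox{on }[t_0-r,t_0]\times I_r(x_0).$$
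Then $c\le\gamma(\sigma(t_0,x_0)+\mathcal I)$, where
$$\mathcal I=C_s\int_\R\frac{w(t_0,y)-k-H(y-x_0)}{|y-x_0|^{1+2s}}\,dy\in[-\infty,\infty).$$
In particular $\mathcal I>-\infty$.
\end{pro}

\begin{proof}
Take $k=0$ and $x_0=0$, and suppose the inequality fails. The integrand is nonpositive near $0$. After decreasing $r$, we can therefore choose $\Sigma$, $c'$ and $\delta>0$ with $\gamma\Sigma<c'<c$ and
$$\sigma(t_0,0)+C_s\int_{|y|>r}\frac{w(t_0,y)-H(y)}{|y|^{1+2s}}\,dy<\Sigma-3\delta .$$
Since $\overline v\le w$, Fatou's lemma gives $r_0<\min\{r/2,t_0\}$ such that, for small $\e$,
\begin{equation}\label{ext}
\sigma(t,x)+C_s\int_{|y|>r}\frac{v^\e(t,y)-H(y)}{|y-x|^{1+2s}}\,dy<\Sigma-2\delta\qquad\mbox{if }|t-t_0|,\,|x|\le r_0 .
\end{equation}
Choose $\tau\in(0,r_0)$ with $(|c|+|c'|)\tau\le r_0/8$, and set
$$t_1=t_0-\tau,\qquad d=(c-c')\tau/2,\qquad \zeta(t)=d-c'(t-t_0).$$
Then $|\zeta(t)|\le r_0/4$ for $|t-t_0|\le\tau$, and $\zeta(t_1)=c\tau-d$. At time $t_1$ we have $w\le0$ on $[-r,c\tau)$ and $w\le1$ on $[-r,r]$. So \eqref{P0} gives $\Lambda$ with
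$$v^\e(t_1,\cdot)\le a(\Lambda\mu)\ \mbox{ on }[-r,\zeta(t_1)+d/2],\qquad v^\e(t_1,\cdot)\le1+o(1)\ \mbox{ on }[-r,r].$$
Moreover $w\le H(x)$ for $r_0\le|x|\le r$ and $t_1\le t\le t_0$. By semicontinuity this remains true up to some time $t_2\in(t_0,t_0+\tau)$, and $v^\e\le H+o(1)$ on that set.

Take $Q$ from Lemma \ref{profile} for $\Sigma,c',\Lambda,\delta$, with $\rho\le d/2$, and let $B=Q(x-\zeta(t))$. The preceding bounds show that $v^\e<B$ on $\{t_1\}\times[-r,r]$ and on $[t_1,t_2]\times\{r_0\le|x|\le r\}$. Also $B\ge H$ for $|x|>r$. At a first contact in $[t_1,t_2]\times[-r,r]$, Lemma \ref{contact} and \eqref{ext} would give $\Sigma-\delta<\Sigma-2\delta$. Hence $v^\e<B$ on this rectangle.

Since $\zeta(t_0)=d\ge2\rho$, we have $B<3\eta<\eta_0$ in a fixed neighbourhood of $(t_0,0)$. Thus $w(t_0,0)\le0$, a contradiction.
\end{proof}

\begin{lem}\label{spike}{\bf (Spikes disappear instantly)}\\
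If $w(t_0,\cdot)\le k$ on a punctured neighbourhood of $y$, then $w\le k$ on $(t_0,t_0+\tau]\times I_r(y)$ for some $\tau,r>0$.
\end{lem}

\begin{proof}
Let $\omega(\tau)=2(\tau/\theta)^{1/(1+2s)}$. By \eqref{P1}, for a small $r$ we have $w(t,x)\le k$ whenever $t>t_0$ and $\omega(t-t_0)\le|x-y|\le r$. Take $\tau$ so small that $\omega(\tau)<r/2$. Let $n$ be the maximum of $w$ on $(t_0,t_0+\tau]\times I_r(y)$, and suppose $n>k$. Let $S$ be the closure of the subset on which this maximum is attained. Then $|x-y|\le\omega(t-t_0)$ on $S$.

Minimize $x-t$ over $S$. If a minimum point has $t>t_0$, Proposition \ref{vel} applies there with level $n-1$ and $c=-1$. The numerator in $\mathcal I$ is nonpositive on $I_r(y)$, and at most $-1$ on $[y+\omega(\tau),y+r]$. Hence
$$-1\le\gamma\big(\|\sigma\|_\infty+C(r,M)-f(2\omega(\tau))\big),$$
which is false for small $\tau$. So the minimum is attained at $(t_0,y)$, and $x-y\ge t-t_0$ on $S$. By reflection, $y-x\ge t-t_0$ on $S$ as well. This is impossible, since $S$ contains points with $t>t_0$.
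\end{proof}

\begin{lem}\label{comp}{\bf (Comparison with moving steps)}\\
Let $U=m+\sum_ib_iH(x-\xi_i(t))$, where the $\xi_i$ are $C^1$ and strictly ordered on $[t_1,t_2]$. Suppose that $U\ge M$ for large $|x|$, and that for each $i$
\begin{equation}\label{strict}
-b_i\dot\xi_i>\gamma\Big(\sigma(t,\xi_i)-\sum_{j\ne i}b_jf(\xi_i-\xi_j)\Big).
\end{equation}
If $w\le U_*$ at time $t_1$, then $w\le U_*$ on $[t_1,t_2]\times\R$.
\end{lem}

\begin{proof}
The set $\{w>U_*\}$ is compact. If it is not empty, take a point $(t_*,x_*)$ in it with minimal time, so $t_*>t_1$. Applying \eqref{P1} from slightly earlier times gives $w\le U^*$ at time $t_*$. Hence $x_*=\xi_i(t_*)$ for some $i$, and $w=U^*$ there. By reflection we may assume $b_i=1$. Proposition \ref{vel} applies with every $c<-\dot\xi_i(t_*)$. Since $LH=-f$, we have $\mathcal I\le-\sum_{j\ne i}b_jf(\xi_i-\xi_j)$. This contradicts \eqref{strict}.
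\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that $u$ is defined up to $T_k$ and that
\begin{equation}\label{ind}
w(T_k,\cdot)\le u(T_k,\cdot)\quad\mbox{outside a finite set},
\end{equation}
together with the symmetric lower bound. For $k=0$ this is \eqref{init}. Let $x(t)$ be the maximal solution from Lemma \ref{odelem}, defined on $[T_k,T_{k+1})$.

\step{Step 1: convergence before the next collision.} Fix $T\in(T_k,T_{k+1})$ and a small $\delta>0$. Apply Lemma \ref{spike} at the exceptional points of \eqref{ind} and at the jump points, and apply \eqref{P1} elsewhere. We obtain $t_\delta\in(T_k,T_k+\delta)$ such that
$$w(t_\delta,x)\le\sup_{|x'-x|\le2\delta}u(T_k,x')\quad\mbox{for all }x .$$
Choose strictly ordered positions with $3\delta\le b_i(x_i(T_k)-\xi_i(t_\delta))\le4\delta$, and let them evolve by \eqref{ode} with stress $\sigma+\delta$.

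Add $2M$ increasing steps far to the right and $2M$ decreasing steps far to the left. Give them unit spacing, and move them inwards at a constant speed larger than $\gamma(\|\sigma\|_\infty+(4M+N)f(1))$. If they start far enough away, their total force on each $\xi_i$ is less than $\delta$ up to time $T$. The resulting function $U$ satisfies the hypotheses of Lemma \ref{comp}. Send the added steps to infinity, and then let $\delta\to0$ using Lemma \ref{odelem}. This gives $\overline v\le w\le u^*$ for $T_k<t<T_{k+1}$. The lower bound is symmetric.

\step{Step 2: the positions have limits.} Suppose $T_{k+1}<\infty$. Let $t\in(T_k,T_{k+1})$ and $r\le r_1$, and suppose that $I_r(y)$ contains no particle at time $t$. By Step 1, \eqref{P1} and its lower counterpart, $v^\e$ tends to one constant near $y$ during a time $\theta r^{1+2s}$. By Step 1 again, no particle reaches $y$ during this time, as long as it precedes $T_{k+1}$. Each particle thus stays in one connected component of $\bigcup_jI_r(x_j(t))$. Hence
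$$|x_i(t')-x_i(t)|\le2Nr\qquad\mbox{if }t\le t'<T_{k+1}\mbox{ and }t'-t\le\theta r^{1+2s},$$
and the limits $x_i(T_{k+1})$ exist. By Lemma \ref{odelem}, two particles of opposite signs have the same limit. The total variation of $u$ therefore drops by at least $2$.

\step{Step 3: restarting.} Applying \eqref{P1} from times just before $T_{k+1}$, we get $w\le u^*$ at time $T_{k+1}$. We also get $w\le u$ at that time outside the points $x_i(T_{k+1})$, which is \eqref{ind} for $k+1$. The induction ends after at most $N/2$ collision times.

Finally, the assertion at $t=0$ follows from Proposition \ref{persist} and the second part of Lemma \ref{plateau}, with $\eta$ arbitrarily small.
\end{proof}

\section{The rate of convergence: proof of Theorem \ref{th2}}

We perturb the stress by an amount which is concentrated near the two particles that collide next. Consider curves $\xi_1<\dots<\xi_N$ for $t\ge t_0$, and a constant $c_0\in(0,1)$. We allow two situations.

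\begin{itemize}
\item \emph{No pair.} All gaps are at least $c_0$. We set $d=r=1$.
\item \emph{One pair.} Two neighbours of opposite signs have midpoint $y(t)$ and distance $d(t)\in[R\e,1/c_0]$. All other gaps are at least $c_0$. We set $r=(d^2+(x-y)^2)^{1/2}$.
\end{itemize}
Define
$$e=\e^\nu(1+r^{-2s-\nu})+\mu d^{-2s}(1+r^{-2s}),\qquad\tilde\sigma=\sigma+Ae,$$
and let the curves solve
\begin{equation}\label{pert}
\dot\xi_j=-\gamma b_j\Sigma_j,\qquad \Sigma_j=\tilde\sigma(t,\xi_j)-\sum_{l\ne j}b_lf(\xi_j-\xi_l).
\end{equation}
Choose $C_1$ such that $W''(\phi)+\frac\alpha4C_1\phi'\ge\frac\alpha2$ on $\R$. Choose $q_0\in(0,\eta_0)$ with $2q_0{\rm Lip}(W'')\le\alpha/8$. For $q(t_0)\in[0,2q_0]$ put
$$q(t)=q(t_0)\exp\Big(-\frac{\alpha(t-t_0)}{4\e\mu}\Big),\qquad z_j=\frac{b_j(x-\xi_j)}\e+C_1\big(q(t_0)-q(t)\big),$$
$$V=m+\sum_j\Big\{\phi(z_j)-\frac{1-b_j}2+\mu\Sigma_j\psi(z_j)\Big\}+\frac\mu\alpha\tilde\sigma+q .$$

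\begin{lem}\label{super}{\bf (Supersolution)}\\
There is $A$ such that $\E[V]\ge\sigma$ for all large $R$ and small $\e$. The constants depend only on $W,s,\sigma,N,c_0$.
\end{lem}

Time derivatives of $\sigma$ are taken almost everywhere, which is enough for comparison.

\begin{proof}
Require $R^\nu\ge A$. All constants below are then independent of $A$ and $R$. Let $\varrho=\min\{1,r\}$ and $\varrho_j=\varrho(t,\xi_j)$, so that $e\asymp\e^\nu\varrho^{-2s-\nu}+\mu d^{-2s}\varrho^{-2s}$. By scaling, $|Lr^{-p}|\le Cd^{-2s}r^{-p}$ for $0<p\le1+2s$. Direct differentiation gives
\begin{gather*}
|\tilde\sigma|\le C\varrho^{-2s},\qquad|\tilde\sigma_x|\le C\varrho^{-1-2s},\qquad |L\tilde\sigma|+d|\tilde\sigma_t|\le Cd^{-2s}\varrho^{-2s},\\
|\Sigma_j|\le C\varrho_j^{-2s},\qquad|\dot\Sigma_j|\le Cd^{-1-2s}\varrho_j^{-2s}.
\end{gather*}
Write $\phi_j=\phi(z_j)$, $\psi_j=\psi(z_j)$, $\tilde\phi_j=\phi_j-H(z_j)$ and $\omega_j=\langle z_j\rangle^{-2s}$. By Theorem \ref{corr}, the quantities $\tilde\phi_j$, $\psi_j$, $\psi_j'$ and $W''(\phi_j)-\alpha$ are $O(\omega_j)$.

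Fix $(t,x)$ and let $\xi_i$ be the nearest particle. Then
\begin{equation}\label{om}
\varrho_j^{-2s}\omega_j\le C\varrho^{-2s}\ \mbox{ for all }j,\qquad \omega_j\le C\mu\varrho^{-2s}\ \mbox{ for }j\ne i .
\end{equation}
The first bound is trivial outside the pair. For a member of the pair, separate the cases $|x-\xi_j|\le d$ and $|x-\xi_j|>d$. The second bound holds because $|x-\xi_j|\ge c\varrho$.

The terms $\mu\Sigma_j^2\psi_j'$, $\e\mu\dot\Sigma_j\psi_j$, $\e\mu\tilde\sigma_t$ and $\mu L\tilde\sigma$ are therefore $O(e)$. Using \eqref{layer} and \eqref{psi}, we obtain
\begin{align*}
\E[V]={}&\frac1\mu\Big(W'(V)-\sum_jW'(\phi_j)\Big)+\sum_j\Sigma_j\Big(1-\frac{W''(\phi_j)}\alpha-W''(\phi_j)\psi_j\Big)\\
&+\frac q\mu\Big(\frac\alpha4C_1\sum_j\phi_j'-\frac\alpha4+O(\mu d^{-2s})\Big)+O(e).
\end{align*}
Modulo $1$ we have $V=\phi_i+\mu Y+q$, where
$$Y=\frac{\tilde\sigma}\alpha+\sum_j\Sigma_j\psi_j+\frac1\mu\sum_{j\ne i}\tilde\phi_j=O(\varrho^{-2s}).$$
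Expand $W'(V)$ around $\phi_i$; the remainder is at most ${\rm Lip}(W'')(\mu^2Y^2+q^2)$. For $j\ne i$, use $W'(\phi_j)=\alpha\tilde\phi_j+O(\omega_j^2)$ and $\Sigma_j\omega_j=O(e)$. The terms containing $\psi_i$ cancel. By the choice of $C_1$ and $q_0$, the coefficient of $q/\mu$ is nonnegative for large $R$. What remains is
$$\E[V]\ge\tilde\sigma+\Big(\frac{W''(\phi_i)}\alpha-1\Big)(S-\Sigma_i)-Ce,\qquad S=\tilde\sigma+\frac\alpha\mu\sum_{j\ne i}\tilde\phi_j .$$

By \eqref{tail}, $S=\tilde\sigma(t,x)-\sum_{j\ne i}b_jf(x-\xi_j)+O(e)$. Let $c_1$ be a small constant.

\step{Case 1: $|x-\xi_i|\le c_1\varrho_i$.} Then $|S-\Sigma_i|\le C\varrho^{-1-2s}|x-\xi_i|+Ce$. Since $\omega_i\le C(\e/|x-\xi_i|)^\nu$ and $\nu\le1$, we get $\omega_i|S-\Sigma_i|\le C\e^\nu\varrho^{-2s-\nu}+Ce$.

\step{Case 2: $|x-\xi_i|>c_1\varrho_i$.} Then $\omega_i\le C\mu\varrho^{-2s}$ and $|S|+|\Sigma_i|\le Cd^{-2s}$.

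In both cases $\E[V]\ge\sigma+(A-C)e$, and we take $A\ge C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We prove the upper bound, using only the upper bound in \eqref{data}. Suppose that, at some time $t_0=T_k+O(\e^\nu)$,
\begin{equation}\label{Hk}
v^\e(t_0,\cdot)\le\Gamma_{C\e^\nu}[u(T_k)]+q_0 .
\end{equation}
For $k=0$ this is the hypothesis. If $T_{k+1}\le T$, the pair consists of the two particles which meet at $T_{k+1}$; otherwise there is no pair. Choose $c_0$ so that the geometric conditions hold with room to spare for the unperturbed particles, apart from the lower bound on $d$.

Start \eqref{pert} from $\xi_j(t_0)=x_j(T_k)-b_jC\e^\nu$, and take $q(t_0)=2q_0$. Then $V\ge v^\e$ at time $t_0$, hence for as long as Lemma \ref{super} applies.

\step{Step 1: away from the collision.} While $d$ is bounded below, $e=O(\e^\nu)$, and Gronwall's lemma gives $|\xi_j-x_j|\le C\e^\nu$. For $t\ge T_k+\tau$ we also have $q\le\mu$. This proves \eqref{rate} between $T_k+\tau$ and $T_{k+1}-\tau$, or up to $T$ if there is no pair.

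\step{Step 2: approaching the collision.} Let $b$ be the sign of the left member of the pair, and let $S_0=\sigma-\sum b_jf(x-\xi_j)$, the sum being over the other particles. The function $e$ takes the same value $e_*\le Cd^{-2s}(\e/d)^\nu$ at both members. Thus
\begin{align*}
\dot d&=-2\gamma f(d)+\gamma b\big(S_0(y+\tfrac d2)+S_0(y-\tfrac d2)+2Ae_*\big),\\
\dot y&=\tfrac12\gamma b\big(S_0(y+\tfrac d2)-S_0(y-\tfrac d2)\big).
\end{align*}
For a small fixed $d_0$ and large $R$, we have $\dot d\le-\gamma f(d)$ when $R\e\le d\le d_0$. In this range take $d$ as the independent variable. The unknown $Z$ consists of $t$, $y$ and the positions of the other particles.

The unperturbed system has the form $Z'=\mathcal F(d,Z)$, where $\mathcal F$ is Lipschitz in $Z$ uniformly for $d\in(0,d_0]$, and $|\mathcal F|\le Cd^{2s}$. The perturbation changes $1/\dot d$ by $O(d^{4s}e_*)=O(\e^\nu)$. It changes the other velocities by $O(\e^\nu+\mu d^{-2s})$, which is $O(\e^\nu)$ after division by $\dot d$. So the perturbed system is $Z'=\mathcal F(d,Z)+O(\e^\nu)$.

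By Step 1, the two solutions are $O(\e^\nu)$-close at $d=d_0$. By Gronwall's lemma they remain so down to $d=R\e$, and in particular the other gaps stay above $c_0$. The value $d=R\e$ is reached at a time $t_*=T_{k+1}+O(\e^\nu)$, with the other particles at $x_j(T_{k+1})+O(\e^\nu)$.

\step{Step 3: removing the pair.} Let $\Gamma'=m+\sum(\phi(z_j)-\frac{1-b_j}2)$, summed over the other particles at time $t_*$. The corrector and stress terms in $V(t_*,\cdot)$ are $O(R^{-2s})$. For $R$ large, and then $R'$ large,
$$v^\e(t_*,\cdot)\le\Gamma'+q_0/4+1_{\{|x-y|\le R'\e\}},\qquad y=y(t_*).$$
Let $\Theta_t=L\Theta-W'(\Theta)$ with $\Theta(0,\cdot)=q_0/2+\chi$, where $\chi\ge1_{[-R',R']}$ is continuous and compactly supported. Apply Theorem \ref{th1}, with $u_0=0$ and $\sigma=0$, to $\Theta(t/\e\mu,(x+y_\e)/\e)$. Here $y_\e$ is any sequence converging in $[-\infty,\infty]$. It follows that $\Theta(t,\cdot)\to0$ uniformly as $t\to\infty$. Fix $T^*$ with $\Theta(T^*,\cdot)\le q_0/2$, and let $t^*=t_*+\e\mu T^*$.

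On $I_{c_0/2}(y)$ we have $\Gamma'=n+O(\mu)$ for an integer $n$. Apply \eqref{lin} with $\tilde v=n+\Theta((t-t_*)/\e\mu,(x-y)/\e)$. This gives $v^\e(t^*,\cdot)\le n+q_0/2+o(1)$ on $I_{c_0/4}(y)$.

Next let $V'$ be the supersolution without pair, started at time $t_*$ from the layers of $\Gamma'$ with $q(t_*)=q_0/2$. It lies above $v^\e(t_*,\cdot)$ for $|x-y|>R'\e$. So \eqref{lin} gives $v^\e\le V'+o(1)$ at time $t^*$ outside $I_{c_0/4}(y)$. These two bounds give \eqref{Hk} for $k+1$ at time $t^*$, and the induction is complete.
\end{proof}

\section{Sharpness: proof of Proposition \ref{sharp}}

\step{Proof of a).} Let $\sigma=\sigma(x)\in[0,1]$ be smooth, vanish exactly on $[-1,1]$, and equal $1$ for $|x|\ge2$. The particle at $0$ does not move. Since $L\sigma>0$ near $[-1,1]$, there is $c_1>0$ such that $\sigma/2+\mu L\sigma/(2K)\ge c_1\mu$ on $\R$ for small $\e$. Put $\lambda=c_1\mu^2$ and
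$$V=\Phi_\lambda\Big(\frac{x+c_\lambda t/\mu}\e\Big)+\frac{\mu\sigma}{2K}.$$
Then $\E[V]\le c_1\mu+\sigma/2-\mu L\sigma/(2K)\le\sigma$. Take $v_0^\e=V(0,\cdot)$. The claim follows from comparison and $c_\lambda/\mu=(\gamma+o(1))c_1\mu$.\qed

\step{Proof of b).} Let $E(h)=(-1-h,2h,1-h)$, with signs $+,-,+$. We identify configurations with their step functions. Note that $\Gamma_0[E(h)]$ increases with $h$. Under \eqref{ode} the sum of the positions stays $0$, and the two gaps satisfy
$$(d_1-d_2)'=3\gamma\big(f(d_2)-f(d_1)\big),\qquad (d_1+d_2)'=-\gamma\big(f(d_1)+f(d_2)-2f(d_1+d_2)\big).$$
For $h=0$ both gaps equal $d$, with $\dot d=-\gamma/(2\pi d)$. The linearization of the first equation shows that $d_1-d_2$ grows like $d^{-6}$. So at the time $\tau$ when $d=\frac12$, the solution starting from $E(h)$ is $\frac12E(128h)+O(h^2)$.

Use the lower counterpart of Step 1 in the proof of Theorem \ref{th2}, whose constants are uniform for small $h$. There are $h_0,C_2>0$ such that, for $C_2\e\le h\le h_0$ and small $\e$,
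$$v^\e(0,\cdot)\ge\Gamma_0[E(h)]-q_0\quad\Longrightarrow\quad v^\e(\tau,\cdot)\ge\Gamma_0[\tfrac12E(64h)]-q_0 .$$
Indeed, the margin $32h$ in each position absorbs the errors $O(h^2+\e)$. After rescaling, the conclusion is the hypothesis for $(2\e,64h)$.

Take $v_0^\e=\Gamma_0[E(C_2\e)]$, and iterate until $64^nC_2\e\ge h_0$. Then $2^{-n}\asymp\e^{1/6}$. The rescaled solution has parameter $2^n\e\to0$ and lies above $\Gamma_0[E(h_0)]-q_0$.

For the evolution of $E(h_0)$ we have $d_1-d_2\ge6h_0$ and $(d_1+d_2)'\le-2\gamma f(d_1+d_2)$. So the second gap closes in a simple collision, and the survivor then rests at $-2d_1/3\le-4h_0$. Apply the lower bound of Theorem \ref{th2} and return to the original variables. At a time $t_\e\to T_1$ we get
$$v^\e\ge\phi\big((x+3h_02^{-n})/\e\big)-q_0 .$$
The lower barrier for a single layer moves by $O(\e)$ in bounded time, so it preserves this bound with $2h_0$ in place of $3h_0$.\qed

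\step{Proof of c).} For a finite union of intervals $E$, write the particle evolution of $1_E$ as $1_{S_t(E)}$. Inclusions below are up to null sets. By Theorem \ref{th1} and comparison, $S_t$ is monotone. It commutes with translations and reflections, and $S_{r^{1+2s}t}(rE)=rS_t(E)$.

Let $\lambda$ be small and $\rho=(1-\lambda)/2$. Define $E_0=[0,1]$ and $E_{n+1}=\rho E_n\cup(1-\rho E_n)$, so that $|E_n|=(1-\lambda)^n$. We claim that
$$S_\tau(E_n)\supset[\lambda,1-\lambda]\quad\mbox{for all }n,\qquad\mbox{where }\tau=C_3\lambda^{1+2s},$$
for a suitable constant $C_3$ and small $\lambda$.

For $n=0$ the endpoints move by $O(\tau)=o(\lambda)$. Assume the claim for $n$. At time $\rho^{1+2s}\tau\le\tau/2$, the evolution of $E_{n+1}$ contains $[\rho\lambda,\rho(1-\lambda)]$ and its mirror image in $\frac12$. Let these two intervals evolve. The gap $g\le2\lambda$ between them satisfies $\dot g\le-\gamma f(g)$, so it closes within time $\tau/2$ if $C_3$ is large. The outer endpoints start within $\lambda/2$ of $0$ and $1$, and they move by $O(\tau)=o(\lambda)$. This proves the claim.

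Take continuous data $0\le v_0^\e\le1_{E_n}$, equal to $1$ at distance at least $\e$ from the complement of $E_n$. For fixed $n$, Theorem \ref{th1} gives $v^\e(\tau,\cdot)\to1$ in $L^1(\frac14,\frac34)$. Now let $n=n(\e)\to\infty$ slowly enough. The exceptional set is $\bigcap_nE_n$.\qed

\section{Results on the layer solution, the waves and the corrector}

\subsection{Proof of Theorem \ref{wave}}

The operator $(K+c\partial_z-L)^{-1}$ is convolution with
$$G_c(z)=\int_0^\infty e^{-Kt}p_t(z-ct)\,dt .$$
This kernel is positive, has mass $1/K$, and depends continuously on $c$ in $L^1$. Since $\|p_t(\cdot+y)-p_t\|_1\le C|y|^st^{-1/2}$, we have, uniformly in $c$,
\begin{equation}\label{mod}
\|G_c(\cdot+y)-G_c\|_1\le C|y|^s .
\end{equation}
Let $\mathcal N(v)=Kv-W'(v)+\lambda$, so that $1\le\mathcal N'\le2K$.

\step{Step 1: periodic waves.} For $P\ge1$, let $\mathcal C$ be the set of continuous nondecreasing functions $h$ with $h(z+P)=h(z)+1$ and $\int_0^Ph=0$. For $h\in\mathcal C$ put $c=\int_0^P(\lambda-W'(h))$ and
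$$\mathcal Th=\frac zP+G_c*\Big(\mathcal N(h)-\frac{Kz+c}P\Big).$$
The function in parentheses is bounded and periodic. The choice of $c$ gives $\int_0^P\mathcal Th=0$, and
\begin{equation}\label{diff}
\mathcal Th(\cdot+y)-\mathcal Th=G_c*\big(\mathcal N(h(\cdot+y))-\mathcal N(h)\big)\ge0\quad\mbox{for }y>0 .
\end{equation}
So $\mathcal T$ maps the closed convex set $\mathcal C$ into itself. It is continuous, and compact by \eqref{mod}. Schauder's theorem gives a fixed point, which solves
\begin{equation}\label{per}
ch'=Lh-W'(h)+\lambda .
\end{equation}
Here $Lh$ is defined by second differences, and $|h(z+y)+h(z-y)-2h(z)|\le2$.

\step{Step 2: uniform regularity.} The quotient $D=(h(\cdot+y)-h)/y$ is nonnegative and has integral $1$ over a period. Hence $p_t*D\le2p_t(0)+1\le C(1+t^{-1/2s})$. By \eqref{diff}, $D\le2KG_c*D$. Iterating $n>1/(2s)$ times gives
$$D\le(2K)^n\int_0^\infty\frac{t^{n-1}}{(n-1)!}\,e^{-Kt}\,C(1+t^{-1/2s})\,dt<\infty .$$
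Thus $h'$ is bounded. Since $h'=G_c*(\mathcal N(h))'$, it is bounded in $C^{0,s}$ by \eqref{mod}. These bounds are independent of $P$, $c$ and $\lambda$. As $1+s>2s$, equation \eqref{per} holds classically.

\step{Step 3: the speed.} Multiply \eqref{per} by $h'$ and integrate over a period. This gives
\begin{equation}\label{speed}
c\int_0^P(h')^2=\lambda .
\end{equation}
It follows that $\int_0^P|Lh-W'(h)+\lambda|\,h'=|\lambda|$, and hence $\int_0^1|W'|\le2|\lambda|+\|Lh\|_\infty$. The second differences of $h$ are bounded by $\min\{2\|h'\|_\infty|y|,\,C|y|^{1+s},\,2\}$. So $\|Lh\|_\infty$ is small when $\|h'\|_\infty$ is small. For small $|\lambda|$, therefore, $\|h'\|_\infty$ is bounded below. By H\"older continuity, so is $\int_0^P(h')^2$. Thus $|c|\le C|\lambda|$.

Translate $h$ so that $h(0)=\eta_0$, and let $P\to\infty$ along a subsequence. We obtain a nondecreasing wave $\Phi_\lambda$ with speed $c_\lambda$ and oscillation at most $1$. From \eqref{speed} and the bound on $h'$, for every $R$,
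\begin{equation}\label{speed2}
\Big|\lambda-c_\lambda\int_{-R}^R(\Phi_\lambda')^2\Big|\le C|\lambda|\big(1-\Phi_\lambda(R)+\Phi_\lambda(-R)\big).
\end{equation}

\step{Step 4: the limit $\lambda\to0$.} Any subsequential $C^1_{loc}$ limit $\Phi$ is nondecreasing and satisfies $L\Phi=W'(\Phi)$ and $\Phi(0)=\eta_0$. Its limits $a_\pm$ at $\pm\infty$ are zeros of $W'$. Hence $a_-\le0<a_+\le a_-+1$. We have $L\Phi(x)={\rm p.v.}\int f(y-x)\Phi'(y)\,dy$, and the truncated integrals converge uniformly. Since $f$ is odd,
$$W(\Phi(z))-W(a_-)=\int_{-\infty}^z\Phi'L\Phi=\iint_{x<z<y}f(y-x)\Phi'(x)\Phi'(y)\,dx\,dy\ge0 .$$
The same antisymmetry on the whole line gives $W(a_+)=W(a_-)$. If $a_-<0$, choosing $z$ with $\Phi(z)=0$ gives $W(a_-)=0$, which is impossible because $a_->-1$. So $a_-=0$, and then $a_+=1$. Finally $\Phi'=G_0*(\mathcal N(\Phi))'>0$. Thus a translate of $\Phi$ solves \eqref{layer}.

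\step{Step 5: uniqueness.} We use the sliding method, as in \cite{CS}. Let $\phi_1,\phi_2$ solve \eqref{layer}, and choose $R$ with $\phi_1(-R)\le\eta_0$ and $\phi_1(R)\ge1-\eta_0$. Let $\tau$ be the least number such that $D=\phi_1-\phi_2(\cdot+\tau)\le0$ on $[-R,R]$. At a positive maximum of $D$ outside $[-R,R]$ we would have $LD<0$, whereas convexity near the wells gives $LD\ge0$. Hence $D\le0$ on $\R$. By minimality, $D$ vanishes at some point. There $LD=0$, so $D\equiv0$, and the normalization gives $\tau=0$.

After a fixed translation, therefore, $\Phi_\lambda\to\phi$ in $C^1_{loc}$. The convergence is uniform on $\R$, because the $\Phi_\lambda$ are monotone with oscillation at most $1$. Letting $\lambda\to0$ and then $R\to\infty$ in \eqref{speed2} gives $c_\lambda=(\gamma+o(1))\lambda$.\qed

\subsection{Proof of Theorem \ref{corr}}

Cabr\'e and Sire \cite[Theorem 2.7]{CS} prove that, if $W'\in C^{1,\beta}$ with $\beta>\max\{0,1-2s\}$ and the wells are nondegenerate, then $\phi'\le C\langle z\rangle^{-1-2s}$. This applies under (B), and it gives $|\phi-H|\le C\langle z\rangle^{-2s}$.

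Let $G=\int_0^\infty e^{-\alpha t}p_t\,dt$ be the kernel of $(\alpha-L)^{-1}$. It is integrable, and $G(z)\le C|z|^{-1-2s}$ by \eqref{stable}. Splitting the convolution at $|y|=|z|/2$, we get
\begin{equation}\label{convol}
G*\langle\cdot\rangle^{-p}\le C\langle z\rangle^{-p}\qquad\mbox{for }0<p\le1+2s .
\end{equation}

\step{Step 1: the tail.} We have
$$\phi=G*(\alpha\phi-W'(\phi)),\qquad\alpha\phi-W'(\phi)=\alpha H+O(\langle z\rangle^{-4s}).$$
By \eqref{stable} and scaling, $P_tH=H-tf+O(t^2|z|^{-4s})$. Hence $\alpha G*H=H-f/\alpha+O(|z|^{-4s})$. Now \eqref{convol}, with $p=\min\{4s,1+2s\}=2s+\nu$, gives \eqref{tail}.

\step{Step 2: existence of the corrector.} Let $\kappa=\alpha-W''(\phi)$, so that $|\kappa|+|\kappa'|\le C\langle z\rangle^{-2s}$ and $\phi'=G*(\kappa\phi')$. Equation \eqref{psi} reads
\begin{equation}\label{fred}
\psi-G*(\kappa\psi)=G*(\kappa/\alpha-\gamma\phi').
\end{equation}
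The map $\psi\mapsto G*(\kappa\psi)$ is compact on the space of continuous functions vanishing at infinity. Let $\psi$ solve the homogeneous equation $L\psi=W''(\phi)\psi$. Choose $R$ such that $W''(\phi)>0$ outside $[-R,R]$, and the least $\lambda\in\R$ with $\lambda\phi'\ge\psi$ on $[-R,R]$. The maximum principle argument of Step 5 above gives $\psi=\lambda\phi'$.

By the Fredholm alternative, the range of the left-hand side of \eqref{fred} has codimension one. It is annihilated by the nonzero measure $\kappa\phi'\,dz$. This measure also annihilates the right-hand side, because $\int W''(\phi)\phi'=0$ and therefore
$$\int\kappa\phi'\;G*(\kappa/\alpha-\gamma\phi')=\int\phi'(\kappa/\alpha-\gamma\phi')=1-1=0 .$$
So \eqref{fred} has a bounded solution.

\step{Step 3: regularity and decay.} Convolution with $G$ gains $s$ H\"older derivatives, and $\kappa$ is Lipschitz. After finitely many iterations, $\phi'$ and $\psi$ are Lipschitz, and then of class $C^{1,s}$. Differentiating $\phi'=G*(\kappa\phi')$ and using \eqref{convol} gives $\phi''=O(\langle z\rangle^{-2s})$. The same estimate, applied to \eqref{fred} and to its derivative, gives $|\psi|+|\psi'|\le C\langle z\rangle^{-2s}$.\qed

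\end{document}
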